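\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{An elementary proof of rank growth in pure cubic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The rank of an elliptic curve $E/\Q$ increases in infinitely many quadratic fields, and is unchanged in infinitely many others. Over the pure cubic fields $\Q(\sqrt[3]{m})$ the second assertion is not expected to hold in general: the root number computations of V.~Dokchitser \cite{VD} give curves which should gain rank in all of them. The first assertion does carry over, and T.~Dokchitser \cite{TD} proved it for an arbitrary number field of definition.

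His proof applies Faltings' theorem to a cover of $E$ of genus $7$ or $4$. It then passes from new points to new rank by Galois cohomology and the finiteness of torsion over an infinite compositum. For ground fields containing $\mu_3$ there are later proofs by Fearnley, Kisilevsky and Kuwata \cite{FKK}, who work on a K3 surface, and by Kashyap \cite{Kas}, who uses Merel's theorem and the Weil bounds.

We show that, with a suitable choice of parameter, everything can be read off from the denominator of $m$. A large prime in this denominator separates the fields, and the prime $2$ forces the new point to have infinite order. The only facts needed about elliptic curves are the explicit group law and the finiteness of $\rk(E/K)=\dim_\Q E(K)\otimes\Q$ (the Mordell--Weil theorem).

\begin{theorem}[T.~Dokchitser]\label{thm}
For every elliptic curve $E$ over a number field $K$, the inequality
$$
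\rk(E/K(\sqrt[3]{m}))>\rk(E/K)
$$
holds for infinitely many classes $[m]\in K^*/K^{*3}$.
\end{theorem}

\begin{proof}
Write $E$ as $y^2=x^3+ax+b$ with $a,b$ in the ring of integers $\OK$. For non-zero $t\in\OK$, put
$$
s=12a^2t^2,\qquad c=\frac1{12t}-36a^3t^3,\qquad m=c^2-s^3-b.
$$
Since $(6at)^2=3s$ and $a-12atc=3s^2$, we have the polynomial identity
\begin{equation}\label{cube}
x^3+ax+b-(6atx+c)^2=(x-s)^3-m.
\end{equation}
So the line $y=6atx+c$ meets $E$ in a point $P$ with $x(P)=s+\sqrt[3]{m}$, defined over $L=K(\sqrt[3]{m})$. Expanding $c^2$ gives
\begin{equation}\label{den}
m\in\frac1{(12t)^2}+\OK.
\end{equation}

First, \emph{we get infinitely many non-trivial classes $[m]$}. Let $t=p$ run over the rational primes $p>3$ that are unramified in $K$. By \eqref{den}, $v(m)=-2$ for the normalised valuations $v$ of $K$ above $p$, so $m$ is not a cube. The residue of $v(m)$ modulo $3$ depends only on $[m]$, and for a fixed class it is zero for all but finitely many $v$. Hence each class arises from only finitely many $p$.

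Second, \emph{$P$ has infinite order}. Let $w$ be a valuation of $L$ above $2$. By \eqref{den} we have $w(m)<0$, and so $w(x(P))<0$, because $s$ is integral. For any point $Q=(x,y)\in E(L)$ with $w(x)<0$, the leading terms dominate in the numerator and denominator of the duplication formula (\cite{Sil}, III.2.3)
$$
x(2Q)=\frac{x^4-2ax^2-8bx+a^2}{4(x^3+ax+b)}.
$$
Thus $2Q\ne O$ and $w(x(2Q))=w(x)-w(4)<w(x)$. By induction, the points $P,2P,4P,\dots$ are all distinct.

Third, \emph{the rank goes up whenever $m$ is not a cube}. In this case \eqref{cube} is irreducible over $K$, so the conjugates $P_1,P_2,P_3$ of $P$ over $K$ are the three points where the line meets $E$. Therefore $P_1+P_2+P_3=O$. If $nP\in E(K)$ for some $n\ge1$, then $nP_i=nP$ for each $i$, and
$$
3nP=n(P_1+P_2+P_3)=O,
$$
which we have just excluded. So $P$ has infinite order in $E(L)/E(K)$, and $\rk(E/L)>\rk(E/K)$.
\end{proof}

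\begin{remark}
The points $P$ are not new. If $a\ne0$ and $k=6at$ is the slope of the line, then
$$
-108k^2m=k^8+18ak^4+108bk^2-27a^2,
$$
and $P$ is the image in $E$ of the point $(k,-3\sqrt[3]{m})$ on the genus $7$ curve of \cite{TD}. That curve is found there from the inflectional tangents of $E$. Identity \eqref{cube} explains why its equation is a pure cubic: the intercept $c$ is the one that allows us to complete the cube. The same lines form the quartic in the dual plane used by Kashyap \cite{Kas}, who shows that the cubics they cut out have discriminant $-3$ times a square.

The trace argument in our third step is standard; see \cite{FKK}, \S5 and \cite{Kas}, Lemma~1. The second step is the easiest case of the classical integrality argument for torsion points due to Lutz and Nagell (cf.\ \cite{Sil}, \S VII.3). Separating fields by ramification is also an old device; compare Frey and Jarden \cite{FJ} for quadratic fields. What is added here is the choice $k=6at$ with $t$ integral. It gives \eqref{den}, which lets these two valuation arguments replace the theorems of Faltings, Merel and Weil. It also covers $a=0$ with no separate discussion.
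\end{remark}

\begin{remark}
The second and third steps apply to every non-zero $t\in\OK$ for which $m$ is not a cube, with no finite set of exceptions. In particular, ramification can be imposed. Given a non-empty finite set $S$ of primes of $K$, use the Chinese remainder theorem to choose $t$ with $v(12t)\equiv1\pmod3$ for all $v\in S$. Then $v(m)=-2v(12t)$ is prime to $3$, by \eqref{den}. So $E$ gains rank in a pure cubic extension of $K$ that is totally ramified at every prime of $S$.
\end{remark}

\begin{example}
Let $K=\Q$, $a,b\in\Z$ and $t=1$. Then
$$
m=\tfrac1{144}-b-6a^3-432a^6
$$
has $2$-adic valuation $-4$, so it is never a cube, and the elliptic curve $y^2=x^3+ax+b$ gains rank over $\Q(\sqrt[3]{m})$. For $y^2=x^3-x$, the resulting point of infinite order is
$$
P=\bigl(12+\theta,\ -\tfrac{431}{12}-6\theta\bigr),\qquad \theta^3=-\tfrac{61343}{144}.
$$
\end{example}

\end{document}
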